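\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cyc}{\operatorname{Cyc}}
\renewcommand\Pr{\operatorname{\mathbb{P}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A Short Proof of the Staircase Bound for Cyclic Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\Cyc(G)$ for the number of vertex sets of cycles in a graph $G$. Using the Regularity Lemma and the Blow-up Lemma, Liu, Niu, Wang and Yan recently showed that an $n$-vertex $d$-regular graph with $d=\Omega(n)$ satisfies
$$
\Cyc(G)\ge (q-o(1))2^{n/q}\quad\text{whenever}\quad q=\left\lfloor\frac{n}{d+1}\right\rfloor\ge2.
$$
We give a short elementary proof, which works for all $d\ge n^{0.9}$. Its main step turns Dirac's path-extension argument into a counting argument by running it inside a random vertex set that is revealed one vertex at a time.
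\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Degree conditions that guarantee one long cycle usually guarantee many. The basic example is the condition $\delta(G)\ge n/2$ in Dirac's theorem~\cite{Dirac52}, which yields a large number of Hamilton cycles~\cite{CK09}. Here we count cycles by their vertex sets. A set $S\subseteq V(G)$ is \emph{cyclic} if some cycle of $G$ has vertex set $S$, and $\Cyc(G)$ denotes the number of cyclic sets.\footnote{As in~\cite{LNWY26}, the empty set, single vertices and edges also count as cyclic. These $O(n^2)$ sets do not affect the results.}

Kim, Liu, Sharifzadeh and Staden~\cite{KLSS17} showed that, for large $d$, the clique $K_{d+1}$ minimizes $\Cyc(G)$ among graphs of minimum degree $d$, as Koml\'os had conjectured. For regular graphs of given order, more is true. Dragani\'c, Keevash and M\"uyesser~\cite{DKM25} settled a question of Erd\H{o}s and Faudree by showing that a positive proportion of all vertex sets are cyclic when the degree is $n/2+1$. Below Dirac's threshold, Liu, Niu, Wang and Yan~\cite{LNWY26} proved the following \emph{staircase bound} for $d\ge\varepsilon n$, where $\varepsilon>0$ is fixed and $n_0$ may depend on $\varepsilon$. We prove it in a wider range.

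\begin{theorem}\label{thm:main}
For every $\xi>0$ there is $n_0$ with the following property. If $G$ is a $d$-regular graph on $n\ge n_0$ vertices with $d\ge n^{0.9}$ and $q=\lfloor n/(d+1)\rfloor\ge2$, then
$$\Cyc(G)\ge(q-\xi)\,2^{n/q}.$$
\end{theorem}

Since $\varepsilon n\ge n^{0.9}$ for large $n$, this contains \cite[Theorem~1.1]{LNWY26}. When $d+1=n/q$, a union of $q$ disjoint cliques shows that neither the exponent nor the coefficient can be improved. Our argument also recovers the boundary result \cite[Proposition~1.2]{LNWY26}, with an explicit error term.

\begin{proposition}\label{prop:boundary}
If $n$ is sufficiently large and $G$ is an $\lfloor n/2\rfloor$-regular graph on $n$ vertices, then $\Cyc(G)\ge 2^{n-9n^{0.7}}$.
\end{proposition}

The proof in~\cite{LNWY26} applies the Regularity Lemma and considers three types of reduced graph. A large connected matching is handled by the Blow-up Lemma, $q$ components by a degree-sequence condition, and $q+1$ components by finding a matching between two of them and linking Hamilton paths across it. We replace the regularity partition by the deletion of a few small vertex cuts, and we replace the first and third cases by a single count of paths, Lemma~\ref{lem:count}. The only results we quote are the Chernoff bound and P\'osa's degree condition for Hamiltonicity.

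Several ingredients come from earlier work. Section~\ref{sec:small} follows the second case of~\cite{LNWY26}, whose method also appears in \cite[Lemma~4.1]{KLSS17}. Splitting a dense graph into highly connected pieces is standard (see, for instance,~\cite{BFKM04}), and the edge count that accompanies it here plays the role of \cite[Lemma~6.2]{LNWY26}. Lemmas~\ref{lem:extend} and~\ref{lem:dominate} are classical, and we include their proofs. Lemma~\ref{lem:count} combines them with two familiar ideas: revealing a random vertex set during a search, as in~\cite{Kriv16}, and recovering the run of an algorithm from the vertices it selects, as in the method of Kleitman and Winston~\cite{KW82}.

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:decomp} gives the decomposition. Its two outcomes are treated in Sections~\ref{sec:large} and~\ref{sec:small}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Proposition~\ref{prop:boundary} in Section~\ref{sec:boundary}, and close with some remarks.

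\section{Proof overview}\label{sec:overview}

We delete a small set $X$ so that every component of $G-X$ is highly connected. Each component accounts for almost $\binom{d+1}{2}$ edges of $G$, and the error is small enough to show that there are at most $q$ components.

\subsection*{Case (a): some component has more than $1.9d$ vertices}
Grow a path inside a random half $S$ of this component, asking whether a vertex lies in $S$ only when it could be added to the path. By Dirac's argument we can continue until the path has about $0.95d$ vertices, which takes about $1.9d$ questions. Different sequences of answers give different vertex sets, so there are $2^{(1.9-o(1))d}$ such sets. A small connected dominating set, put aside in advance, closes all these paths into cycles. This is more than enough, since $n/q<1.5(d+1)$.

\subsection*{Case (b): every component has at most $1.9d$ vertices}
Return each vertex of $X$ to a component where it has many neighbours. P\'osa's condition holds for almost all subsets of each resulting part, and convexity gives the coefficient $q$.

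\medskip
\noindent\textbf{Notation.}
Throughout, $n$ is sufficiently large and \emph{every graph has at most $n$ vertices}. We write $|H|$ for the order of a graph $H$, and set
$$t=n^{0.2},\qquad w=n^{0.7},\qquad p=e^{-n^{0.4}}.$$
We call $H$ \emph{robust} if $H-U$ is connected whenever $|U|\le t$. A set is \emph{traceable} if it is empty or is the vertex set of a path.

The Chernoff bound~\cite{Hoeffding63} states that the number $Y$ of heads in $N\le n$ independent fair coin tosses satisfies
\begin{equation}\label{eq:chernoff}
\Pr\bigl(|Y-N/2|\ge w\bigr)\le 2e^{-2w^2/n}\le \frac{p}{n+1}.
\end{equation}
A set $S\subseteq V(H)$ is \emph{typical in $H$} if $|S|$ is within $w$ of $|H|/2$ and, for every vertex $v$, the number $|N_H(v)\cap S|$ is within $w$ of $d_H(v)/2$. By~\eqref{eq:chernoff} and a union bound, a uniformly random subset of $V(H)$ is typical with probability at least $1-p$.

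\section{Decomposition into Robust Components}\label{sec:decomp}

The following lemma provides all the structure we need.

\begin{lemma}\label{lem:decomp}
Let $G$ be an $n$-vertex $d$-regular graph with $d\ge n^{0.9}$. There is a set $X$ of at most $2n^{0.3}$ vertices such that $G-X$ has at most $\lfloor n/(d+1)\rfloor$ components, all of them robust.
\end{lemma}

\begin{proof}
Start with $X=\varnothing$. While some component of $G-X$ is not robust, add to $X$ a set of at most $t$ vertices that disconnects it. After $j\le 2n^{0.1}$ steps we have $|X|\le 2n^{0.3}$, and $G-X$ has at least $j+1$ components. Each has at least $d+1-|X|>d/2$ vertices, so there are fewer than $2n/d\le2n^{0.1}$ of them. In particular $j+1<2n^{0.1}$. Hence the process stops, with $x:=|X|\le2n^{0.3}$ and with $k<2n^{0.1}$ components, all robust.

Choose $a=d+1-x$ vertices in each component. The number of edges of $G$ meeting one such set is at least
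$$ad-\binom a2=\frac{(d+1-x)(d+x)}{2}\ge\frac{d(d+1)-x^2}{2},$$
and no edge meets two of the sets. As $G$ has $nd/2$ edges and $kx^2\le 8n^{0.7}<d$, we get
$$n\ge k(d+1)-\frac{kx^2}{d}>k(d+1)-1.$$
Since $n$ is an integer, $n\ge k(d+1)$.
\end{proof}

\section{The Non-Extremal Case: A Large Component}\label{sec:large}

This section proves the estimate needed in Case (a).

\begin{proposition}\label{prop:large}
If $H$ is robust and $\delta(H)\ge n^{0.9}/2$, then $\Cyc(H)\ge 2^{\min\{|H|,\,2\delta(H)\}-8w}$.
\end{proposition}

We begin with the extension step in Dirac's proof~\cite{Dirac52}. What matters for us is that it adds exactly one vertex and discards none.

\begin{lemma}[Dirac]\label{lem:extend}
Let $P$ be a traceable set in a connected graph $F$. If $|P|<\min\{|F|,2\delta(F)\}$, then $P\cup\{v\}$ is traceable for some vertex $v\notin P$.
\end{lemma}

\begin{proof}
We may assume that $P$ is the vertex set of a path $v_1\dots v_s$ whose ends have no neighbours outside $P$. The sets $\{i:v_1v_{i+1}\in E(F)\}$ and $\{i:v_iv_s\in E(F)\}$ lie in $\{1,\dots,s-1\}$ and each has size at least $\delta(F)>s/2$, so they share an element $i$. Then $v_1\dots v_iv_sv_{s-1}\dots v_{i+1}v_1$ is a cycle on $P$. By connectivity, some $v\notin P$ has a neighbour on this cycle, and so $P\cup\{v\}$ is traceable.
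\end{proof}

We also need a small connected dominating set; see \cite[Section~1.2]{AS16} and~\cite{DM82}.

\begin{lemma}\label{lem:dominate}
If $F$ is connected and $\delta(F)\ge n^{0.9}/3$, then there is a set $D$ of at most $t$ vertices such that $F[D]$ is connected and every vertex of $F$ has a neighbour in $D$.
\end{lemma}

\begin{proof}
Pick $r=\lceil4n^{0.1}\ln n\rceil$ vertices independently and uniformly. A given vertex is adjacent to none of them with probability at most $e^{-r\delta(F)/n}<1/n$. So some set $D$ of at most $r$ vertices contains a neighbour of every vertex.

Suppose that $F[D]$ is disconnected, and let $C$ be the vertex set of one of its components. The set $U=C\cup N_F(C)$ misses $D\setminus C$, so $F$ has an edge $uv$ with $u\in U$ and $v\notin U$. Now $v$ has a neighbour in $D\setminus C$, so adding $u$ and $v$ to $D$ reduces the number of components. Repeating this makes $F[D]$ connected, with $|D|\le3r\le t$.
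\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
Let $F$ be connected with $\delta(F)\ge n^{0.9}/3$, and put $M=\min\{|F|,2\delta(F)\}$. Then $F$ has at least $2^{M-7w}$ traceable sets.
\end{lemma}

\begin{proof}
Fix an ordering of $V(F)$, put $m=\lfloor M-6w\rfloor$, and let $S\subseteq V(F)$ be uniformly random. Starting from $P=\varnothing$, repeat the following step.
\begin{quote}
Take the first untested vertex $v$ such that $P\cup\{v\}$ is traceable. Test whether $v\in S$, and if so, add $v$ to $P$.
\end{quote}
Stop after $m$ tests, or earlier if there is no such $v$. From now on $P$ denotes the final set, which is a traceable subset of $S$. Call the run \emph{complete} if it makes $m$ tests.

A complete run can be reconstructed from $P$: each tested vertex is determined by the earlier answers, and its own answer is positive exactly when it lies in $P$. Thus a complete run with a given final set prescribes $S$ on $m$ specific vertices, and has probability at most $2^{-m}$. Consequently
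\begin{equation}\label{eq:runs}
\#\{\text{traceable sets in }F\}\ge 2^m\cdot\Pr(\text{the run is complete}).
\end{equation}

Take $D$ from Lemma~\ref{lem:dominate}, and consider the events
$$\text{(i) } D\subseteq S,\qquad\text{(ii) } S\text{ is typical in }F,\qquad\text{(iii) } |P|<m/2+w.$$
Event (i) has probability at least $2^{-t}$, and (ii) fails with probability at most $p$. No vertex is tested twice, so the answers, padded with fresh coin tosses if the run stops early, are $m$ independent fair coin tosses. By~\eqref{eq:chernoff}, (iii) also fails with probability at most $p$. So all three events hold with probability at least $2^{-t}-2p\ge2^{-t-1}$.

Suppose that they hold. Then $F[S]$ is connected by (i), while (ii) and (iii) give
$$|P|<m/2+w\le M/2-2w\le\min\{|S|,2\delta(F[S])\}.$$
Lemma~\ref{lem:extend}, applied to $F[S]$, gives $v\in S\setminus P$ such that $P\cup\{v\}$ is traceable. This vertex is untested, because every tested vertex of $S$ lies in $P$. Hence the run did not stop for lack of a vertex to test, and it is complete. By~\eqref{eq:runs}, there are at least $2^{m-t-1}\ge2^{M-7w}$ traceable sets.
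\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Apply Lemma~\ref{lem:dominate} to $H$ to obtain $D$, and let $F=H-D$. Then $F$ is connected because $H$ is robust, and $\delta(F)\ge\delta(H)-t\ge n^{0.9}/3$.

Every traceable set $P$ in $F$ equals $C\setminus D$ for some cyclic set $C$ in $H$. Indeed, if $|P|\le1$ we take $C=P$. Otherwise both ends of a path on $P$ have neighbours in $D$, and we close the path into a cycle through the connected graph $H[D]$. Lemma~\ref{lem:count} now gives
\[
\Cyc(H)\ge2^{\min\{|F|,\,2\delta(F)\}-7w}\ge2^{\min\{|H|,\,2\delta(H)\}-2t-7w},
\]
and $2t\le w$.
\end{proof}

\section{The Dense Case: Small Components}\label{sec:small}

We turn to Case (b), where the leading coefficient arises.

\begin{proposition}\label{prop:small}
Let $G$ and $X$ be as in Lemma~\ref{lem:decomp}, and let $q=\lfloor n/(d+1)\rfloor$. If every component of $G-X$ has at most $1.9d$ vertices, then $\Cyc(G)\ge(1-p)q2^{n/q}-q$.
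\end{proposition}

We use P\'osa's theorem~\cite{Posa62} in the following form.

\begin{theorem}[P\'osa]\label{thm:posa}
A graph with $s\ge3$ vertices and degrees $d_1\le\dots\le d_s$ is Hamiltonian if $d_j>j$ for all $1\le j<s/2$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The graph $G-X$ has $k\le q\le n^{0.1}$ components. Assign each vertex of $X$ to a component in which it has the most neighbours, hence at least $(d-|X|)/k\ge n^{0.8}/2$ neighbours. This gives a partition $V(G)=B_1\cup\dots\cup B_k$ with $d-|X|\le|B_i|\le1.9d+|X|$.

Let $S$ be typical in $G[B_i]$, so that $3\le|S|\le0.96d$. In $G[S]$, every vertex has degree at least $n^{0.8}/4-w>|X|$, and every vertex outside $X$ has degree at least $(d-|X|)/2-w>|S|/2$. The first bound verifies P\'osa's condition for $j\le|X|$, and the second verifies it for $|X|<j<|S|/2$. So $S$ is cyclic.

Put $B_i=\varnothing$ for $k<i\le q$. Each of the disjoint sets $B_1,\dots,B_q$ then has at least $(1-p)2^{|B_i|}-1$ non-empty cyclic subsets. By convexity,
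\[
\Cyc(G)\ge(1-p)\sum_{i=1}^q2^{|B_i|}-q\ge(1-p)q2^{n/q}-q.\qedhere
\]
\end{proof}

\section{Proof of the Staircase Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ from Lemma~\ref{lem:decomp}. We have $q\le n^{0.1}$ and, since $q\ge2$,
$$d+1\le\frac nq<\frac{q+1}{q}(d+1)\le1.5(d+1).$$

\noindent\textbf{Case (a): some component $H$ of $G-X$ has more than $1.9d$ vertices.}
This component is robust and $\delta(H)\ge d-|X|\ge0.95d$. By Proposition~\ref{prop:large},
$$\Cyc(G)\ge\Cyc(H)\ge2^{1.9d-8w}\ge q2^{1.5(d+1)}\ge q2^{n/q}.$$

\noindent\textbf{Case (b): every component of $G-X$ has at most $1.9d$ vertices.}
Proposition~\ref{prop:small} gives $\Cyc(G)\ge(q-\xi)2^{n/q}$, because $q(p+2^{-n/q})\le n^{0.1}(p+2^{-d})\le\xi$ for large $n$.
\end{proof}

\section{The boundary case}\label{sec:boundary}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
For $d=\lfloor n/2\rfloor$ we have $\lfloor n/(d+1)\rfloor=1$, so the graph $H=G-X$ from Lemma~\ref{lem:decomp} is itself robust. Since $\min\{|H|,2\delta(H)\}\ge n-1-2|X|\ge n-w$, Proposition~\ref{prop:large} gives $\Cyc(G)\ge2^{n-9w}$.
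\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The regularity of $G$ enters only in Lemma~\ref{lem:decomp}, through the identity $e(G)=nd/2$. Every other step needs only a lower bound on the degrees.

We chose the exponent $0.9$ for convenience and have not optimized it. The edge count in Lemma~\ref{lem:decomp} does require $d$ to be polynomially large in $n$, and it would be interesting to know whether the staircase bound holds for all $d\ge d_0(\xi)$, regardless of $n$.

\end{document}
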